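\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\Large Bidouble covers of a flat torus\\
and isospectral deformations in dimension three}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{quote}
{\small Abstract. We construct a nontrivial continuous isospectral deformation of polyhedral metrics on a closed three-manifold. The metrics are flat outside a link, along which the cone angle is $4\pi$, so they are nonpositively curved. We also show that the set of lengths of closed geodesics and the volume entropy change during the deformation.}
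\end{quote}

\vspace{0.5cm}

\section{Introduction}

Manifolds are without boundary, and eigenvalues are counted with multiplicity.

In \cite{Mi} John Milnor exhibited two flat tori of dimension $16$ which are not isometric but have the same Laplace spectrum. Soon afterwards Mark Kac asked whether the same can happen for plane domains; see \cite{K}. A weaker property than being determined by the spectrum is \emph{spectral rigidity}: a metric is spectrally rigid if every continuous family of isospectral metrics through it consists of isometric ones.

Both rigid and flexible metrics are known. Guillemin and Kazhdan \cite{GK} proved spectral rigidity for closed surfaces of negative curvature, and Croke and Sharafutdinov \cite{CS} extended this to all dimensions. The first nontrivial isospectral deformations were found by Gordon and Wilson \cite{GW} on solvmanifolds. Gordon \cite{G2} later introduced a method based on torus actions, which Schueth \cite{Sc} developed to obtain deformations on $S^2\times T^2$. In dimensions two and three there are many finite isospectral sets, most of them given by Sunada's theorem \cite{Su}. They include flat and piecewise flat examples; see \cite{Bu}, \cite{GWW} and the survey \cite{G3}. As far as we know, however, four is the least dimension in which a nontrivial isospectral deformation of a closed manifold has been found, whether the metric is smooth or polyhedral.

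A second classical question is whether the spectrum determines the \emph{length set}, that is, the set of lengths of the closed geodesics. For generic smooth metrics it does; see \cite{CdV}, \cite{DG}. Isospectral manifolds can have different multiplicities of lengths \cite{G1}, but we know of no earlier example in which the Laplacians on functions are isospectral and the sets themselves differ. For metrics with isolated conical singularities the relation between the spectrum and the geodesics through the singular points is studied in \cite{W}, \cite{H}, \cite{FW}.

Both questions make sense for \emph{polyhedral} metrics, those obtained by gluing finitely many Euclidean simplices. Such a metric is called nonpositively curved if it is locally $\mathrm{CAT}(0)$. It depends on finitely many parameters and has infinitely many eigenvalues. Together with the theorems in negative curvature, this might suggest that a nonpositively curved polyhedral three-manifold is spectrally rigid, and that its length set is a spectral invariant. We show that both statements are false.

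\medskip
We start from a flat three-torus $T$ and three disjoint links $D_1,D_2,D_3\subset T$. Each link is a union of parallel closed geodesics, and the three directions are distinct and horizontal. If $D_3$ is moved horizontally, then each of the three pairs $(D_i,D_j)$ changes only by a translation of $T$, although the triple does not. We take a cover of $T$ with group $(\mZ/2)^2$, branched over the three links, whose local monodromies are the three involutions of the group; see Proposition \ref{basic}. Every character of $(\mZ/2)^2$ is trivial on at least one involution. Hence each isotypic part of the Laplacian depends on at most two of the links, and the spectrum stays fixed; see Theorem \ref{isospectral}. On the other hand a closed geodesic can meet all three links, and its length then records their relative position.

Two ideas in this construction come from earlier work. The comparison of each isotypic part by means of its own isometry is the principle of the torus method of \cite{G2}, \cite{Sc}; here it is applied to a finite group. For a different use of $(\mZ/2)^2$ in isospectrality see \cite{P}. The cover itself, given by three square roots modulo a simultaneous change of sign, is a real analogue of the threefold with vanishing holomorphic Euler characteristic of Ein and Lazarsfeld \cite{EL}.

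We prove the following.

\medskip
\noindent
{\bf Main Theorem.} {\it Let $n\geq 3$ and $K>0$. There is a closed orientable aspherical $n$-manifold with a continuous family $(g_t)_{t\in\mR}$ of nonpositively curved polyhedral metrics such that:
\begin{enumerate}
\item the Laplacians of the metrics $g_t$ are all unitarily equivalent, on functions and on forms of each degree;
\item for $0<t\leq 1$ the length sets are pairwise distinct, and so the metrics are pairwise non-isometric;
\item the volume entropy of one member of the family is more than $K$ times that of another.
\end{enumerate}}

\medskip
The three assertions for $n=3$ are Theorem \ref{isospectral}, Theorem \ref{lengths} and Theorem \ref{entropy}. The other dimensions are treated in Subsection \ref{higher}.

\smallskip
For $n=3$ our metrics are singular along a link, and the proof needs this; see Remark \ref{smooth}. Thus we settle the two questions for polyhedral manifolds of dimension at least three. We do not settle them for smooth metrics, and we prove nothing about surfaces.

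\section{Notation}

A \emph{closed geodesic} is a periodic local geodesic of unit speed, and any of its periods is called a length of it. We use the following notation.
\begin{enumerate}
\item $x,y,z$ are Euclidean coordinates on $\mR^3$, and $z$ is called the height.
\item $L\geq 12$ is a real number, and $T=\mR^3/(2L\mZ)^3$.
\item $G$ is the quotient of $\{\pm1\}^3$ by $(-1,-1,-1)$.
\item $\sigma_i\in G$ is the change of the $i$-th sign. Thus $G=\{1,\sigma_1,\sigma_2,\sigma_3\}$ and $\sigma_1\sigma_2\sigma_3=1$.
\item $C$ is the Euclidean cone of total angle $4\pi$, with polar coordinates $r\geq0$ and $\theta\in\mR/4\pi\mZ$. Distance in $\mR/4\pi\mZ$ is called angular distance.
\item $\widetilde M$ is the universal cover of a closed polyhedral manifold $M$.
\item $\sL(M)$ is the set of lengths of closed geodesics of $M$.
\item $h(M)=\lim_{R\to\infty}R^{-1}\log\operatorname{vol}B(o,R)$ is the volume entropy, where $B(o,R)$ is a ball in $\widetilde M$; see \cite{Ma}.
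\end{enumerate}

\section{Some lemmas on cone singularities}

\subsection{Geodesics through an edge}
Our local model is $\mR\times C$. It is the double cover of $\mR^3$ branched over a line, with covering involution $\theta\mapsto\theta+2\pi$. We call $\{r=0\}$ the axis. A Euclidean cone over a circle of length at least $2\pi$ is $\mathrm{CAT}(0)$ by \cite[II.3.14]{BH}. Hence so is $\mR\times C$.

Consider a path in $\mR\times C$ made of two straight segments which meet the axis only at their common end. Let $a,b\in\mR^3$ be the unit vectors pointing from that end along the images of the segments, and let $e$ be the direction of the branch line. Let $\varphi\in[0,\pi]$ be the angle between the projections of $a$ and $b$ to $e^\perp$. We say that the \emph{reflection law} holds if $\langle a+b,e\rangle=0$.

\begin{lem}\label{local}
\begin{enumerate}
\item A local geodesic of $\mR\times C$ either lies in the axis or meets it at isolated times.
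\item A path as above is a local geodesic if and only if the reflection law holds and the angular distance between its two segments is at least $\pi$.
\item Given the first segment, the image of the second has two lifts, at angular distances $\varphi$ and $2\pi-\varphi$ from the first. In particular, if $\varphi<\pi$, at most one lift gives a local geodesic.
\end{enumerate}
\end{lem}
\begin{proof}
A path in a product is a geodesic of constant speed if and only if both of its components are; see \cite[I.5.3]{BH}. A nonconstant local geodesic of $C$ meets the vertex at isolated times, which gives (1). In (2), the reflection law says that the $\mR$-component has the same velocity on both segments. The $C$-component then has constant speed. It follows two rays from the vertex, and their union is a geodesic exactly when their angular distance is at least $\pi$. For (3), the two lifts differ by $\theta\mapsto\theta+2\pi$.
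\end{proof}

\begin{lem}\label{convex}
Let $B_1,\dots,B_k$ be lines in $\mR^3$, with $B_j\cap B_{j+1}=\emptyset$ for $1\leq j<k$. Consider polygons with vertices $P_j\in B_j$.
\begin{enumerate}
\item Suppose that $B_k\cap B_1=\emptyset$. A closed polygon $P_1\cdots P_kP_1$ satisfies the reflection law at every vertex if and only if it has least length among such polygons.
\item Fix $P_0\notin B_1$ and $P_{k+1}\notin B_k$. At most one polygon $P_0P_1\cdots P_{k+1}$ satisfies the reflection law at $P_1,\dots,P_k$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases the length is a smooth convex function on $B_1\times\dots\times B_k$. The reflection law at $P_j$ is the vanishing of its $j$-th partial derivative. Critical points of a convex function are minima, and (1) follows.

In case (2), join two minima by a segment in $B_1\times\dots\times B_k$. The length is constant along it, so each of the convex functions $|P_{j+1}-P_j|$ is affine there. The distance from a fixed point is strictly convex on any line not containing that point. Hence $P_1$ is constant along the segment. The same argument then applies to $P_2$, and so on.
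\end{proof}

\subsection{The Laplacian}
Let $U$ be a Riemannian manifold, not necessarily complete. We denote by $d_U$ the closure in $L^2$ of the exterior derivative on smooth forms with compact support. The \emph{Laplacian} of $U$ is the self-adjoint operator
$$\Delta_U=d_U^*d_U+d_Ud_U^*;$$
see \cite{BL}. On functions it is the Friedrichs extension of the usual Laplacian.

\begin{lem}\label{removal}
Let $Z\subset U$ be a compact submanifold of codimension two. Under the natural identification of the spaces of $L^2$ forms we have $d_{U\setminus Z}=d_U$. Hence $\Delta_{U\setminus Z}=\Delta_U$.
\end{lem}
\begin{proof}
Clearly $d_U$ extends $d_{U\setminus Z}$. Let $r$ be the distance from $Z$. Consider the function which is $0$ for $r\leq\epsilon^2$, is $1$ for $r\geq\epsilon$, and is affine in $\log r$ in between. Its Dirichlet integral is $O(1/|\log\epsilon|)$. By smoothing it we get functions $0\leq\psi_\epsilon\leq1$ which vanish near $Z$, tend to $1$ pointwise outside $Z$, and satisfy $\|d\psi_\epsilon\|_{L^2}\to0$.

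Let $\alpha$ be a smooth form with compact support in $U$. Since $\alpha$ is bounded,
$$\psi_\epsilon\alpha\to\alpha,\qquad d(\psi_\epsilon\alpha)=\psi_\epsilon\,d\alpha+d\psi_\epsilon\wedge\alpha\to d\alpha$$
in $L^2$. Thus $\alpha$ is in the domain of $d_{U\setminus Z}$, and we conclude by taking closures.
\end{proof}

\section{The bidouble covers of the torus}

\subsection{Three families of lines}
For $t\in\mR$ we define functions $T\to\mC$ by
\begin{equation}\label{functions}
\begin{aligned}
f_1&=\sin\frac{\pi(y-x)}{L}+\sqrt{-1}\,\sin\frac{\pi(z-1)}{L},\\
f_2&=\sin\frac{\pi(y+x)}{L}+\sqrt{-1}\,\sin\frac{\pi(z+1)}{L},\\
f_3&=\sin\frac{\pi(x-t)}{L}+\sqrt{-1}\,\sin\frac{\pi z}{L}.
\end{aligned}
\end{equation}
Only $f_3$ depends on $t$. Zero is a regular value of each $f_i$, and $D_i=f_i^{-1}(0)$ is a union of four closed geodesics. The preimage of $D_i$ in $\mR^3$ is a family $\sF_i$ of parallel horizontal lines:
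\begin{equation*}
\begin{array}{lll}
\sF_1:& y-x\in L\mZ, & z\in 1+L\mZ,\\
\sF_2:& y+x\in L\mZ, & z\in -1+L\mZ,\\
\sF_3:& x\in t+L\mZ, & z\in L\mZ.
\end{array}
\end{equation*}
We call these the \emph{branch lines}, and we put $D(t)=D_1\cup D_2\cup D_3$.

\begin{lem}\label{distances}
Two distinct branch lines of the same family are at distance at least $L/\sqrt2$. The distance between two branch lines of different families is the difference of their heights. It is $1$, $2$, or at least $L-2$.
\end{lem}
\begin{proof}
This is read off from the equations, since two non-parallel horizontal lines have a vertical common perpendicular.
\end{proof}

\subsection{The cone manifolds}
\begin{defn}
We set
$$M_t=\{(p,w_1,w_2,w_3)\in T\times\mC^3\mid w_i^2=f_i(p),\ i=1,2,3\}\big/(w\sim-w).$$
We let $q_t\colon M_t\to T$ be the projection and $M_t^\circ=q_t^{-1}(T\setminus D(t))$. We give $M_t$ the length metric in which a path has the same length as its image in $T$.
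\end{defn}

The group $G$ acts on $M_t$ by isometries, changing the signs of the $w_i$, and the quotient is $T$.

\begin{prop}\label{basic}
The space $M_t$ is a closed, connected, orientable, aspherical three-manifold. Its metric is polyhedral and nonpositively curved. It is flat on $M_t^\circ$, and has cone angle $4\pi$ along the link $q_t^{-1}(D(t))$.
\end{prop}
\begin{proof}
At each point of $T$ at most one $f_i$ vanishes, so $w\mapsto -w$ acts freely. Over $T\setminus D(t)$ the map $q_t$ is an unramified $G$-cover. Near a point of $D_i$ the other two functions have smooth square roots. So $M_t$ is locally given there by the single equation $w_i^2=f_i$, and it is locally isometric to $\mR\times C$, with $\sigma_i$ acting as the covering involution. Thus $M_t$ is a closed manifold, oriented by $q_t$, and it is locally $\mathrm{CAT}(0)$.

It is connected because the local monodromies $\sigma_i$ generate $G$. A linear triangulation of $T$ having $D(t)$ as a subcomplex lifts to $M_t$, so the metric is polyhedral. By the Cartan--Hadamard theorem \cite[II.4.1]{BH} the universal cover is $\mathrm{CAT}(0)$, hence contractible.
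\end{proof}

The next statement explains in which sense the family is continuous.

\begin{prop}\label{family}
There are homeomorphisms $M_0\to M_t$, smooth on $M_0^\circ$, which pull the metric of $M_t$ back to
$$g_t=(dx+t\beta'(z)\,dz)^2+dy^2+dz^2,$$
where $\beta$ is a smooth periodic function. Near the singular link $g_t$ does not depend on $t$.
\end{prop}
\begin{proof}
Choose $\beta$ of period $L$, equal to $1$ near $L\mZ$ and to $0$ near $\pm1+L\mZ$. The diffeomorphism $\phi_t(x,y,z)=(x+t\beta(z),y,z)$ of $T$ takes $D(0)$ to $D(t)$.

The union of the $M_t^\circ$ is a $G$-cover of $\{(p,t)\mid p\notin D(t)\}$, and the maps $\phi_t$ identify this space with $(T\setminus D(0))\times\mR$. Hence the cover is isomorphic to $M_0^\circ\times\mR$, and $\phi_t$ lifts to a diffeomorphism $M_0^\circ\to M_t^\circ$. Near each component of $D(0)$ the map $\phi_t$ is a translation, so the lift extends over the link. The formula for $g_t$ is the pull-back of the flat metric by $\phi_t$.
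\end{proof}

\subsection{Geodesics and polygons}\label{polygons}
We fix a lift $\widetilde M_t\to\mR^3$ of $q_t$. By Lemma \ref{local}, a local geodesic of $\widetilde M_t$ either stays in the singular set or meets it at isolated times. In the second case its image in $\mR^3$ is a polygon of the same length. We call \emph{vertices} the successive points at which this polygon meets the branch lines. The reflection law holds at each vertex which is not an end. Consecutive vertices lie on distinct branch lines, since otherwise the side joining them would be contained in a branch line.

\section{The spectrum of the bidouble covers}

The Laplacian of $M_t$ is by definition $\Delta_{M_t^\circ}$. The map $(r,\theta)\mapsto(r,\theta/2)$ is a bi-Lipschitz homeomorphism from $C$ to the plane. So by Rellich's theorem the Laplacian on functions has discrete spectrum.

\subsection{Decomposition by characters}
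For $\{i,j,k\}=\{1,2,3\}$ we consider the flat Riemannian manifold
$$Y_{k,t}=\{(p,v)\in (T\setminus(D_i\cup D_j))\times\mC\mid v^2=f_i(p)f_j(p)\}.$$
It is an unramified double cover of $T\setminus(D_i\cup D_j)$. The link $D_k$ plays no role in its definition. We denote by $\Delta^-_{k,t}$ the restriction of its Laplacian to the forms which are odd under $v\mapsto-v$.

\begin{prop}\label{decomposition}
There is a unitary equivalence, preserving the degree of forms,
$$\Delta_{M_t^\circ}\simeq\Delta_T\oplus\Delta^-_{1,t}\oplus\Delta^-_{2,t}\oplus\Delta^-_{3,t}.$$
\end{prop}
\begin{proof}
The characters of $G$ are the trivial one and the three characters $\chi_k$ with kernel $\{1,\sigma_k\}$. The corresponding orthogonal projections preserve smooth forms with compact support in $M_t^\circ$ and commute with $d$. So $d_{M_t^\circ}$ is the direct sum of its four isotypic parts, and each part is the closure of $d$ on the compactly supported smooth forms of that type.

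The invariant forms are the pull-backs of forms on $T\setminus D(t)$. Pull-back multiplies $L^2$ norms by a constant, so the invariant part is unitarily equivalent to $d_{T\setminus D(t)}$. By Lemma \ref{removal} this is $d_T$.

Let $Z_k\subset Y_{k,t}$ be the preimage of $D_k$. It is a compact submanifold of codimension two, because $D_k$ is disjoint from $D_i\cup D_j$. The map $(p,w)\mapsto(p,w_iw_j)$ gives an isometry
$$M_t^\circ/\langle\sigma_k\rangle\simeq Y_{k,t}\setminus Z_k,$$
under which $\sigma_i$ and $\sigma_j$ both become $v\mapsto-v$. Hence the forms of type $\chi_k$ are the pull-backs of the odd forms on $Y_{k,t}\setminus Z_k$. By Lemma \ref{removal} again, the $\chi_k$-part of $d_{M_t^\circ}$ is unitarily equivalent to the odd part of $d_{Y_{k,t}}$.

A unitary map which intertwines the operators $d$ also intertwines their adjoints, and therefore the Laplacians.
\end{proof}

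\subsection{The deformation is isospectral}
\begin{thm}\label{isospectral}
For every $t\in\mR$ the Laplacians of $M_t$ and $M_0$ are unitarily equivalent in each degree.
\end{thm}
\begin{proof}
Consider the translations $\tau_1,\tau_2,\tau_3$ of $T$ by the vectors
$$(t,-t,0),\qquad (t,t,0),\qquad (0,0,0).$$
By (\ref{functions}), $\tau_1$ preserves $f_2$ and $\tau_2$ preserves $f_1$. Both pull the function $f_3$ with parameter $t$ back to the function $f_3$ with parameter $0$. The functions $f_1,f_2$ do not depend on $t$. Therefore, for $k=1,2,3$, the map $(p,v)\mapsto(\tau_k(p),v)$ is an isometry $Y_{k,0}\to Y_{k,t}$, and it commutes with $v\mapsto-v$. So $\Delta^-_{k,t}\simeq\Delta^-_{k,0}$, and Proposition \ref{decomposition} gives the result.
\end{proof}

\begin{rem}\label{smooth}
The proof uses that the quotient $M_t/G$ is flat along $D(t)$ as well. If the cone singularities of $M_t$ are rounded off in a $G$-invariant way, all three links become visible in the quotient metric. The maps $\tau_k$ are then no longer isometries between the quotients, and the argument does not apply.
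\end{rem}

\section{The length set of the bidouble covers}

We find a closed geodesic whose length varies with $t$, and we recognise its length inside $\sL(M_t)$.

\subsection{A triangle of least perimeter}
Consider the branch lines
$$A_1=\{y=x,\ z=1\},\quad A_2=\{y=-x,\ z=-1\},\quad A_3(t)=\{x=t,\ z=0\}.$$
Let $\ell(t)$ be the least perimeter of a triangle, possibly degenerate, with one vertex on each of them. The minimum exists because $A_1$ and $A_2$ are not parallel, which makes the perimeter a proper function.

\begin{lem}\label{ell}
The function $\ell$ is even, and it is strictly increasing on $[0,\infty)$. Moreover $\ell(0)=4$ and $\ell(1)<5$.
\end{lem}
\begin{proof}
The rotation by $\pi$ about the $z$-axis shows that $\ell$ is even. The perimeter is jointly convex in $t$ and in the affine parameters of the three vertices, so $\ell$ is convex. The differences of height along the three sides add up to $4$. Hence $\ell(t)\geq4$, with equality if and only if a vertical line meets $A_1$, $A_2$ and $A_3(t)$, that is, if and only if $t=0$. A convex function whose only minimum is at $0$ is strictly increasing on $[0,\infty)$. The vertices $(0,0,\pm1)$ and $(1,0,0)$ give $\ell(1)\leq2+2\sqrt2<5$.
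\end{proof}

\begin{lem}\label{triangle}
For $t\neq0$ the minimum $\ell(t)$ is attained by a nondegenerate triangle whose plane is transverse to $A_1$, $A_2$ and $A_3(t)$.
\end{lem}
\begin{proof}
The rotation $(x,y,z)\mapsto(x,-y,-z)$ exchanges $A_1$ with $A_2$ and preserves $A_3(t)$. By convexity the average of a minimum and of its image is a minimum. So there is one of the form
$$P_1=(s,s,1),\qquad P_2=(s,-s,-1),\qquad P_3=(t,0,0).$$
Suppose that $s=t$. Then $P_3$ is the midpoint of $P_1P_2$, and the reflection law at $P_1$ says that $P_1-P_2=(0,2s,2)$ is orthogonal to $(1,1,0)$. This gives $t=s=0$, which is excluded.

So $s\neq t$. The triangle is then nondegenerate, and its plane is spanned by the $x$-axis and $P_1$. The only horizontal direction in this plane is that of the $x$-axis, and none of the three lines has this direction.
\end{proof}

\begin{prop}\label{closed}
For $0<t\leq1$ the manifold $M_t$ has a closed geodesic of length $\ell(t)$.
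\end{prop}
\begin{proof}
Let $\Theta\subset\mR^3$ be the filled triangle given by Lemma \ref{triangle}. Its diameter is less than $3$, so it embeds in $T$. By Lemma \ref{distances} it meets no branch lines other than $A_1$, $A_2$, $A_3(t)$, and it meets these only at its vertices. The complement of the vertices in $\Theta$ is simply connected. Hence $\Theta$ has four lifts to $M_t$, which are permuted simply transitively by $G$. If $\Theta'$ is any lift, then $\Theta'$ and $\sigma_i\Theta'$ share their vertex over $P_i$.

Fix a lift $\Theta'$. Follow the side $P_1P_2$ in $\Theta'$, then the side $P_2P_3$ in $\sigma_2\Theta'$, and then the side $P_3P_1$ in $\sigma_3\sigma_2\Theta'=\sigma_1\Theta'$. This path is closed and has length $\ell(t)$.

The reflection law holds at its three vertices by Lemma \ref{convex} (1). By transversality, the corner of $\Theta$ at $P_i$ projects along the branch line to a sector of angle $\varphi_i<\pi$. So the two sides of a single lift are at angular distance $\varphi_i$ there. Our path arrives in one lift and leaves in its image under $\sigma_i$. The angular distance between its two segments is therefore $2\pi-\varphi_i>\pi$. By Lemma \ref{local} (2) the path is a closed geodesic.
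\end{proof}

\subsection{The length sets are distinct}
\begin{thm}\label{lengths}
For $0<t\leq1$ the least element of $\sL(M_t)$ which is greater than $4$ is $\ell(t)$. In particular the sets $\sL(M_t)$, $0<t\leq1$, are pairwise distinct, and the corresponding manifolds are pairwise non-isometric.
\end{thm}
\begin{proof}
By Lemma \ref{ell} and Proposition \ref{closed}, it is enough to show that every $\lambda\in\sL(M_t)$ with $4<\lambda<6$ satisfies $\lambda\geq\ell(t)$.

Take a closed geodesic of length $\lambda$. Since $\lambda<2L$, its image in $T$ lifts to a closed curve in $\mR^3$. In particular the geodesic does not run along the singular link. So this curve is a closed polygon as in Subsection \ref{polygons}, and it meets at least two branch lines. Its diameter is less than $3$. By Lemma \ref{distances} it meets at most one line of each family, and the heights of these lines differ by $1$ or $2$.

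Suppose that it meets exactly two lines, at distance $\rho\in\{1,2\}$. Its vertices alternate between them, so their number is an even integer $2k$. By Lemma \ref{convex} (1) we get $\lambda=2k\rho$, which is impossible for $4<\lambda<6$.

Therefore the polygon meets one line of each family. The vertical common perpendicular of a line of $\sF_1$ and a line of $\sF_2$ has $x\in\frac L2\mZ$. So a translation of $\mR^3$ takes the three lines to $A_1$, $A_2$ and $A_3(t+mL/2)$, for some $m\in\mZ$. Choose one vertex on each line. The triangle inequality and Lemma \ref{ell} give
$$\lambda\geq\ell(t+mL/2)\geq\ell(t),$$
since $|t+mL/2|\geq t$.
\end{proof}

\section{The volume entropy of the bidouble covers}

In this section we compare $h(M_0)$ with $h(M_{L/4})$. We recall that, by compactness, $h(M_t)$ is also the exponential growth rate of the number of points of $B(o,R)\subset\widetilde M_t$ lying over any fixed nonempty finite subset of $M_t$. Since $\widetilde M_t$ is $\mathrm{CAT}(0)$, its local geodesics are geodesics, and two points are joined by exactly one geodesic; see \cite[II.1.4]{BH}.

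\subsection{A lower bound}
\begin{prop}\label{lower}
We have $h(M_0)\geq\frac12\log3$.
\end{prop}
\begin{proof}
For $t=0$ the segment $\{x=y=0,\ |z|\leq1\}$ of $T$ meets $D(0)$ orthogonally at its two ends and at its midpoint, and nowhere else. Its preimage in $\widetilde M_0$ is a graph with edges of length $1$. A vertex over an end has two edges, at angular distance $2\pi$. A vertex over the midpoint has four edges, at mutual angular distances $\pi$ or $2\pi$.

By Lemma \ref{local} (2) every edge path without backtracking is a geodesic. From a vertex of valence four there start $4\cdot3^{k-1}$ such paths of length $2k$. Their ends are distinct, by the uniqueness of geodesics, and all of them lie over the midpoint. This gives the bound.
\end{proof}

\subsection{An upper bound}
We now take $t=L/4$ and put $\delta=L/8$.

\begin{lem}\label{twolines}
A subset of $\mR^3$ of diameter at most $\delta$ meets at most two branch lines. If it meets two, they belong to different families.
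\end{lem}
\begin{proof}
By Lemma \ref{distances} the set meets at most one line of each family. Suppose that it meets all three families, and let $(x,y,z)$ be one of its points on a line of $\sF_3$. Then $y-x$ and $y+x$ are both within $\sqrt2\,\delta$ of $L\mZ$. So $2x$ is within $2\sqrt2\,\delta<L/2$ of $L\mZ$. This contradicts $2x\in L/2+L\mZ$.
\end{proof}

\begin{prop}\label{upper}
We have $h(M_{L/4})\leq\frac8L\log(81L+1296)$.
\end{prop}
\begin{proof}
Fix a nonsingular point $o\in\widetilde M_{L/4}$, a partition of $\mR^3$ by a grid of half-open cubes of side $\delta$, and an orientation of each branch line. Let $N\geq 1$ be an integer, and let $o'\neq o$ be a point of the $\pi_1$-orbit of $o$ at distance at most $N\delta$ from $o$. Let $c$ be the geodesic from $o$ to $o'$, extended by a constant path to $[0,N\delta]$. Its image is a polygon in $\mR^3$.

For each interval $I_j=[j\delta,(j+1)\delta)$, $0\leq j<N$, we record:
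\begin{enumerate}
\item the cube containing the image of $c(j\delta)$;
\item the number of vertices reached during $I_j$, and the families of the first two of them, as far as they exist;
\item for the first and for the last of these vertices, which of the two lifts of the outgoing side is followed by $c$.
\end{enumerate}
In (3) the two lifts are distinguished by whether the oriented angle from the incoming side lies in $[0,2\pi)$ or in $[2\pi,4\pi)$.

The first cube is fixed, and each cube leaves at most $27$ possibilities for the next. Consecutive vertices are at distance at least $1$, so there are at most $6(\delta+2)$ possibilities in (2). There are at most $4$ in (3). Hence there are at most $(648(\delta+2))^N$ records. The image of $o'$ in $\mR^3$ lies in a fixed translate of $(2L\mZ)^3$, so it has $O(N^3)$ possible positions.

We claim that the record and the image of $o'$ determine $o'$. The $\delta$-neighbourhood of a cube has diameter $(2+\sqrt3)\delta<L/\sqrt2$, so it meets at most one line of each family. By Lemma \ref{twolines} the vertices reached during $I_j$ alternate between at most two lines. Thus (1) and (2) determine the whole sequence of branch lines met by the polygon. By Lemma \ref{convex} (2) this sequence and the two ends determine the polygon.

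It remains to determine its lift, which starts at $o$. At the first and last vertices of each $I_j$ the continuation is given by (3). At any other vertex, the preceding and following vertices lie on the same branch line, and its height is different from that of the given vertex. So the vectors $a,b$ of Lemma \ref{local} have nonzero vertical components of the same sign. Since $e$ is horizontal, their projections to $e^\perp$ are not opposite, that is, $\varphi<\pi$. By Lemma \ref{local} (3) the continuation is unique. This proves the claim.

Letting $N\to\infty$ we obtain $h(M_{L/4})\leq\delta^{-1}\log(648(\delta+2))$, which is the stated bound.
\end{proof}

\begin{thm}\label{entropy}
Let $K>0$. If $L$ is large enough, the isospectral manifolds $M_0$ and $M_{L/4}$ satisfy $h(M_0)>K\,h(M_{L/4})$. In particular, for large $L$ their universal covers are not isometric.
\end{thm}
\begin{proof}
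The bound of Proposition \ref{lower} is positive and independent of $L$, while that of Proposition \ref{upper} tends to zero as $L\to\infty$.
\end{proof}

\subsection{Higher dimensions}\label{higher}
For $n=3$ the Main Theorem follows from Propositions \ref{basic} and \ref{family} and Theorems \ref{isospectral}, \ref{lengths} and \ref{entropy}.

For $n>3$ we take $M_t\times F$, where $F=(\mR/L\mZ)^{n-3}$ is flat. This is again a closed orientable aspherical manifold with a nonpositively curved polyhedral metric. The proofs of Proposition \ref{decomposition} and Theorem \ref{isospectral} apply with every space multiplied by $F$. A closed geodesic of length less than $6$ has constant $F$-component, so Theorem \ref{lengths} holds for the product. The universal cover of $F$ has polynomial growth, so $h(M_t\times F)=h(M_t)$. This completes the proof of the Main Theorem. \qed

\end{document}
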